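\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title{\bf Optimality and failure of the Lepin threshold for peaking solutions of a quasilinear Hardy-H\'enon equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Iagar, S\'anchez and Sarri\'on-Pedralva constructed peaking self-similar solutions to
$$
u_t=\Delta u^m+|x|^{\sigma}u^p,\qquad N\geq3,\quad \sigma>-2,\quad p>p_S(\sigma),
$$
under a Lepin-type condition, and conjectured that none exist when it fails. We prove the conjecture for non-increasing profiles and every $m\geq1$, and for all profiles when $(1-1/m)^2N\leq(\sigma+2)/32$. We also show that it is false in general. For $\sigma<2$, counterexamples with a dead core exist as soon as $(1-1/m)^2N$ is large, and for $\sigma=0$ they exist in every dimension $N\geq11$ if $m$ is large. The non-existence theorem includes the threshold itself. In particular, for $u_t=\Delta u+u^p$ the constant is the only positive radial profile at the Lepin exponent $p=1+6/(N-10)$.
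\end{abstract}

\section{Introduction}

This paper deals with the equation
\begin{equation}\label{eq1}
u_t=\Delta u^m+|x|^{\sigma}u^p,\qquad x\in\mathbb{R}^N,
\end{equation}
under the standing assumptions
\begin{equation}\label{range}
N\geq3,\qquad \sigma>-2,\qquad m\geq1,\qquad p>p_S(\sigma):=\frac{m(N+2\sigma+2)}{N-2}.
\end{equation}
Its radial backward self-similar solutions are $u=(T-t)^{-\alpha}f(\xi)$, $\xi=|x|(T-t)^{-\beta}$, where
$$
\theta=\frac{\sigma+2}{p-m},\qquad \frac1\beta=2+(m-1)\theta,\qquad \alpha=\beta\theta,
$$
and
\begin{equation}\label{ODE}
(f^m)''+\frac{N-1}{\xi}(f^m)'-\alpha f-\beta\xi f'+\xi^{\sigma}f^p=0.
\end{equation}
Eq.~\eqref{eq1} also has the singular steady state $U_s=C(\sigma)|x|^{-\theta}$, with $C(\sigma)^{p-m}=m\theta(N-2-m\theta)$. A solution is called \emph{peaking} if it blows up and has a continuation which is bounded immediately afterwards. The notion was developed by Galaktionov and V\'azquez \cite{GV97}.

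For $m=1$ and $\sigma=0$, Lepin \cite{Le90} found non-constant profiles for $p_S<p<p_L$, where $p_L=1+6/(N-10)$ if $N\geq11$. Mizoguchi \cite{Mi09} proved that there are none for $p>p_L$. The case $p=p_L$ is claimed in \cite{Mi10}, but Pol\'a\v{c}ik and Quittner \cite{PQ} point out that the proof is incomplete, and \cite{ISS} lists this case as apparently open. Iagar, Mu\~noz and S\'anchez \cite{IMS} extended the existence result to $m=1$, $\sigma>0$, and conjectured non-existence beyond their exponent $p_L(\sigma)$.

For $m>1$ and $\sigma=0$, a Lepin exponent was introduced in \cite{GV97}, and the question of its optimality was raised in \cite{GV02}. Iagar and S\'anchez \cite{IS} found profiles for all $p$, but their tails lie above $U_s$, so the question remained open for peaking solutions. The closest work to ours is that of Iagar, S\'anchez and Sarri\'on-Pedralva \cite{ISS}. They obtain ranges of existence of peaking solutions for general $m>1$ and $\sigma>-2$, and conjecture non-existence outside them. Our aim is to decide this conjecture.

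\section{Main results}

A \emph{profile} is a continuous function $f$ on $[0,\infty)$ such that, for some $\xi_0\geq0$, $f$ is a positive solution of \eqref{ODE} on $(\xi_0,\infty)$, $\xi^{N-1}(f^m)'\to0$ as $\xi\downarrow\xi_0$, and $f=0$ on $[0,\xi_0]$ if $\xi_0>0$. In the last case $f$ has a \emph{dead core}. This covers the three behaviors at the origin admitted in \cite{ISS}. We call $f$ a \emph{peaking profile} if
\begin{equation}\label{tail}
\lim_{\xi\to\infty}\xi^{\theta}f(\xi)=K\in(0,C(\sigma)).
\end{equation}
For $m>1$, \cite[Theorem 2.1]{ISS} states that \eqref{tail} yields a peaking solution. Set
$$
q=\frac pm,\quad \eps=1-\frac1m,\quad A=N-2-2m\theta>0,\quad B=(\sigma+2)(N-2-m\theta).
$$
The Joseph-Lundgren condition $p\geq p_{JL}(\sigma)$ means $A^2\geq4B$. In this case we put
$$
\gamma_\pm=\frac{A\pm\sqrt{A^2-4B}}2,\qquad n=\frac{2\gamma_+}{\gamma_-}-1\geq1.
$$
The ranges in \cite[Theorems 2.2--2.4]{ISS} are the explicit form of the \emph{Lepin condition}
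\begin{equation}\label{L}\tag{L}
p<p_{JL}(\sigma),\qquad\text{or}\qquad p\geq p_{JL}(\sigma)\ \text{ and }\ \beta\gamma_->2.
\end{equation}
(Some boundary points with $\beta\gamma_-=2$ appear in those statements, but their proof uses the strict inequality.) The conjecture is that \eqref{L} is necessary for the existence of a peaking profile. Our first result confirms it in two situations.

\begin{theorem}\label{th.non}
Assume that \eqref{L} fails, and let $f$ be a profile. Suppose that
\begin{enumerate}
\item[(a)] $\eps\leq1/(4\sqrt n)$, or
\item[(b)] $\sigma\leq0$ and $f$ is non-increasing.
\end{enumerate}
Then $(\xi^\theta f)'>0$ on $(\xi_0,\infty)$ and $\lim_{\xi\to\infty}\xi^\theta f\in(C(\sigma),\infty]$. Thus $f$ is not a peaking profile, and the associated solution has no bounded continuation after blow-up.
\end{theorem}

Since $\gamma_-\geq B/A>\sigma+2$, we have $n+3=2A/\gamma_-<2N/(\sigma+2)$. Hence (a) holds whenever
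\begin{equation}\label{small}
\eps^2N\leq(\sigma+2)/32,
\end{equation}
and in particular for $m=1$. The restriction on $\sigma$ in (b) costs nothing, because for $\sigma>0$ a profile with $f(0)>0$ increases near the origin.

The shooting in \cite{ISS} for $p\geq p_{JL}(\sigma)$ does not identify the behavior of the profile at the origin. The following converse does.

\begin{theorem}\label{th.ex}
Assume that \eqref{L} holds, and that $\sigma\leq0$ or $m=1$. Then there is a peaking profile with $f(0)>0$, which is decreasing if $\sigma\leq0$.
\end{theorem}

\begin{corollary}\label{cor}
\begin{enumerate}
\item[(i)] For $m\geq1$ and $\sigma\leq0$, a non-increasing peaking profile exists if and only if \eqref{L} holds.
\item[(ii)] For $m=1$ and $\sigma>-2$, a peaking profile exists if and only if \eqref{L} holds.
\item[(iii)] If $m=1$, $\sigma\geq0$ and \eqref{L} fails, there is no profile at all, except for the constant one when $\sigma=0$.
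\end{enumerate}
\end{corollary}

For $m=1$ and $\sigma\geq0$, \eqref{L} fails exactly when
$$
(2-\sigma)(N-2)>16,\qquad p\geq p_L(\sigma)=\frac{(2-\sigma)(N+\sigma-4)}{(2-\sigma)(N-2)-16}.
$$
Thus (iii) proves the conjecture of \cite{IMS} for $\sigma\in(0,2)$. For $\sigma=0$ it contains the theorem of \cite{Mi09} and settles the endpoint $p=p_L$.

Our last result shows that (a) and (b) cannot simply be dropped.

\begin{theorem}\label{th.counter}
A peaking profile with a dead core exists in each of the following cases.
\begin{enumerate}
\item[(i)] $N$, $\sigma$ and $q>(N+2\sigma+2)/(N-2)$ are arbitrary, $p=qm$, and $m\geq m_0(N,\sigma,q)$.
\item[(ii)] For a constant $L$ depending only on $\sigma$,
$$
\eps^2N\geq L,\qquad L\ln(\eps^2N)\leq q\leq\exp(\eps^2N/L).
$$
\end{enumerate}
If $\sigma<2$, then $L$ can be chosen so that \eqref{L} fails throughout the range (ii).
\end{theorem}

For $\sigma=0$, $N\geq11$ and $m>1+1/\sqrt{N-1}$, condition \eqref{L} fails for every $p\geq p_{JL}(0)$ \cite[Section 7]{ISS}. So (i) disproves the conjecture in each dimension $N\geq11$. By (ii) and \eqref{small}, for each $\sigma\in(-2,2)$ the conjecture is true when $\eps^2N$ is small and false when $\eps^2N$ is large. For the question of \cite{GV02}, the conclusion is that \eqref{L} is optimal for decreasing peaking profiles, but not for general ones.

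\medskip\noindent\textbf{Remark.} We do not determine the exact range of existence of dead-core profiles. We also leave open whether a non-monotone peaking profile with $f(0)>0$ can exist when both \eqref{L} and (a) fail.

\medskip

The main new tool is a pair of invariant regions, built around the Laguerre polynomial that solves Lepin's linearized equation at the threshold. The existence proofs use shooting, in the tradition of \cite{Le90,GV97,ISS}.

\medskip\noindent\textbf{Structure of the paper.} Section \ref{sec.cont} excludes continuation for tails above $U_s$. Section \ref{sec.prep} reformulates \eqref{ODE} and gives a shooting lemma. The invariant regions are constructed in Section \ref{sec.main}. Section \ref{sec.proofs} proves Theorems \ref{th.non}, \ref{th.ex} and Corollary \ref{cor}, and Section \ref{sec.counter} proves Theorem \ref{th.counter}.

\section{Continuation after the blow-up time}\label{sec.cont}

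If $\xi^\theta f\to K$, then $u(x,t)\to K|x|^{-\theta}$ as $t\uparrow T$. A continuation is understood to be a non-negative local weak solution $\widetilde u$ for $t>T$ which attains this trace continuously away from $x=0$. If $K=\infty$ there is none.

\begin{lemma}\label{lem.cont}
If $p\geq p_{JL}(\sigma)$ and $K>C(\sigma)$, every continuation satisfies $\widetilde u\geq U_s$ in the unit ball for $t$ close to $T$. In particular, it is unbounded.
\end{lemma}
\begin{proof}
Let $w=(U_s-\widetilde u)_+$ and $W=(U_s^m-\widetilde u^m)_+$. Both vanish at $t=T$, and near $|x|=1$ for a short time. Kato's inequality and convexity give, for $x\neq0$,
$$
w_t\leq\Delta W+qC(\sigma)^{p-m}|x|^{-2}W\leq\Delta W+\frac{(N-2)^2}{4|x|^2}W,
$$
because $(N-2)^2-4qC(\sigma)^{p-m}=A^2-4B\geq0$. Test this in the unit ball with $|x|^{-(N-2)/2}$, cut off at $|x|\approx r$. Since $W\leq U_s^m$, the right-hand side contributes $O(r^{A/2})$. Letting $r\to0$ gives $w=0$.
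\end{proof}

\section{An alternative formulation. Preparatory results}\label{sec.prep}

Fix $\lambda>0$, to be chosen in each proof, and set $s=\lambda\ln\xi$, $v=(f/U_s)^m$. Primes on $v$ and on the variables derived from it denote $d/ds$. Eq.~\eqref{ODE} becomes
\begin{equation}\label{v}
v''+(a-\zeta)v'+F(v)=0,\qquad F(v)=c(v^q-v),\qquad \zeta=zv^{-\eps},
\end{equation}
where $z=\beta C(\sigma)^{1-m}\xi^{1/\beta}/(m\lambda)$ satisfies $z'=kz$, and
$$
a=\frac A\lambda,\quad b=\frac B{\lambda^2},\quad k=\frac1{\beta\lambda},\quad \mu=\frac{m\theta}\lambda,\quad c=\frac b{q-1}=\mu(\mu+a).
$$
Condition \eqref{tail} says that $v(\infty)\in(0,1)$. In terms of $y=v'/v$,
\begin{equation}\label{y}
y'=y(\zeta-a-y)+c(1-v^{q-1}),\qquad \zeta'=\zeta(k-\eps y),
\end{equation}
and $f$ is non-increasing exactly where $y\leq\mu$. We also use the energy
$$
E=\tfrac12v'^2+\Phi(v),\qquad \Phi(v)=\int_1^vF,\qquad E'=(\zeta-a)v'^2.
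$$
For a profile, $v\to0$ as $s\downarrow s_-:=\lambda\ln\xi_0\in[-\infty,\infty)$. Moreover, $\xi^{N-1}(f^m)'-\beta\xi^Nf$ vanishes at $\xi_0$ and has derivative $-\xi^{N-1}f\,[\beta(N-\theta)+\xi^\sigma f^{p-1}]<0$. It is therefore negative, which reads
\begin{equation}\label{flux}
y<\mu+m\zeta.
\end{equation}

\begin{lemma}\label{lem.basic}
Let $v$ be a solution of \eqref{v} with $v\to0$ as $s\downarrow s_-$, continued as long as it is positive.
\begin{enumerate}
\item[(i)] Every critical point is a non-degenerate maximum with $v>1$ or a non-degenerate minimum with $v<1$. The first one is a maximum. If there is none, $v$ is global and increases to a limit in $(1,\infty]$.
\item[(ii)] After a maximum $s_0$, exactly one of the following occurs.

(W) $v$ decreases to a positive minimum. Then $z(s_0)<z^*:=a+2\sqrt b$.

(U) $v$ decreases to zero at a finite $s$.

(V) $v'<0$ on $(s_0,\infty)$. Then $|y|(\zeta-a)\leq c$ there, $y$ is integrable at infinity, and $v(\infty)\in(0,1)$.

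Cases (W) and (U) persist under small perturbations of the data.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The statements on critical points follow from \eqref{v} and uniqueness. Blow-up is impossible since $E'\leq2zE$ when $v\geq1$. If $v$ increased forever below $1$, then $\zeta\to\infty$ and eventually $v''>0$, which is absurd.

(ii) While $v'<0$ we have $\zeta'\geq k\zeta$, and $w=-y$ satisfies
$$
w'=w(\zeta-a+w)+c(v^{q-1}-1)>w(\zeta-a)+w^2-c.
$$
Hence $w$ blows up, which is case (U), as soon as $w>2a+2\sqrt c$ or $w(\zeta-a)>c$. Conversely, $w$ is unbounded in case (U), so this case is stable. Case (W) is stable by non-degeneracy.

In case (V) we get $w(\zeta-a)\leq c$ with $\zeta$ growing exponentially. So $w$ is integrable and $v(\infty)>0$. If $v$ stayed above $1$, then eventually $w'\geq w^2$, which is impossible.

In case (W), $v$ crosses $1$ at some $s_1>s_0$. Afterwards $R=-v'/(1-v)$ starts from $+\infty$, reaches $0$, and solves
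\begin{equation}\label{R}
R'=(\zeta-a)R-R^2+\frac{F(v)}{1-v},\qquad\text{where}\quad -b<\frac{F(v)}{1-v}<0.
\end{equation}
If $z(s_1)\geq z^*$, then $\zeta\geq z^*$ and $R$ could not cross $\sqrt b$. Thus $z(s_0)<z(s_1)<z^*$.
\end{proof}

We use two continuous families of solutions, indexed by $\tau>0$. The \emph{regular family} is given by $f(0)=\tau$ and is obtained from the usual integral equation.

For $m>1$, the \emph{dead-core family} is given by $z(s_-)=\tau$; it corresponds to the unstable manifold of the point $Q_5$ in \cite{ISS}. To construct it, put $\pi=v^\eps$, $w=v'v^{-1/m}$, and let a dot denote $\pi\,d/ds$. Then
$$
\dot\pi=\eps\pi w,\qquad \dot w=w\Big(z-a\pi-\frac wm\Big)+c\pi^2\big(1-|\pi|^{(q-1)/\eps}\big),\qquad \dot z=k\pi z.
$$
The equilibrium $(0,m\tau,\tau)$ has eigenvalues $\eps m\tau$, $-\tau$, $0$. Its unstable curve in $\{\pi>0\}$ depends continuously on $\tau$, and gives a solution with $s_-$ finite and $v(s_-)=v'(s_-)=0$. Integrating $(v'+av)'=mz(v^{1/m})'-F$ we find, as long as $v$ increases,
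\begin{equation}\label{int}
m\tau v^{1/m}\leq v'+av+\int_{s_-}^sF(v)\leq mzv^{1/m}.
\end{equation}

\begin{lemma}\label{lem.shoot}
In either family, let $\mathcal W$ be the open set of those $\tau$ for which the first maximum of $v$ exists and is followed by (W). Then every boundary point $\tau_*\in(0,\infty)$ of $\mathcal W$ gives a peaking profile, for which $v$ has exactly one critical point.
\end{lemma}
\begin{proof}
If the solution with parameter $\tau_*$ had no critical point, nearby solutions would have none in $\{z\leq z^*\}$, so they would not belong to $\mathcal W$. Hence it has a first maximum. This maximum is followed neither by (W) nor by (U), since both are stable. So (V) holds.
\end{proof}

\section{The main estimates}\label{sec.main}

In this section \eqref{L} fails and $v$ comes from a profile. We take $\lambda=\gamma_-/2$, so that
$$
a=n+3,\qquad b=2(n+1),\qquad k=\frac2{\beta\gamma_-}\geq1.
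$$
Let $\iota=1/q$ and define
$$
X=-qy,\qquad G=qc(v^{q-1}-1),\qquad \chi=G+X\Big(\zeta-n-2+\frac X2\Big),
$$
$$
P=\frac\chi X,\qquad h=\frac X\chi,\qquad D=\zeta-n-nh.
$$
At a maximum of $v$ we have $X=0$ and $X'=\chi=G>0$, so $h$ and $D$ are smooth there, with $D=\zeta-n$. To motivate $D$, note that for $k=1$ the linearization of \eqref{v} at $v=1$ has the solution $1-2(n+1)/z+n(n+1)/z^2$. To first order, $D$ vanishes along this solution.

Put
$$
\Omega=\zeta(k-1-\eps y),\qquad 2\Xi=\zeta-n-4+P+\iota X=D+nh+\frac1h-4+\iota X.
$$
By \eqref{y}, $\zeta'=\zeta+\Omega$, $X'=(\zeta-a)X+\iota X^2+G$ and $G'=-X(b+(1-\iota)G)$. Differentiating $P=\zeta-n-2+X/2+G/X$ we obtain
\begin{equation}\label{XP}
X'=X\big(P-1-(\tfrac12-\iota)X\big),\qquad P'=P(D-1-P)+X\Xi+\Omega,
\end{equation}
and therefore
\begin{equation}\label{Dchi}
\begin{aligned}
D'&=D(1+nh)+nh^2X\Xi+(1+nh^2)\Omega,\\
\chi'&=\chi\big(D-2-(\tfrac12-\iota)X+hX\Xi+h\Omega\big).
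\end{aligned}
\end{equation}
Finally, let
$$
\ell=3/n^2,\qquad D_0=\max\{4-2\sqrt n,0\},\qquad\text{so that}\quad D_0\leq2,\quad nD_0^2\leq4.
$$
The first estimate uses only that $v$ stays positive to the right of the maximum.

\begin{lemma}\label{lem.outer}
At every maximum $s_0$ of $v$ we have $D\leq\min\{\ell\chi,D_0\}$.
\end{lemma}
\begin{proof}
Suppose not. To the right of $s_0$ we have $X,h>0$, hence $\Omega\geq0$. As long as $D\geq0$ we have $P\geq n/\zeta$ and $X'\geq-X(1+X/2)$, so neither $X$ nor $\chi$ can vanish. Steps 1 and 2 show that the inequality $D>\min\{\ell\chi,D_0\}$ persists for all $s>s_0$.

\step{Step 1. The boundary $D=D_0$.} Here $2\Xi\geq D_0+2\sqrt n-4+\iota X>0$, so $D'>0$.

\step{Step 2. The boundary $D=\ell\chi\leq D_0$.} By \eqref{Dchi},
$$
(D-\ell\chi)'=D\big[3-D+nh+(\tfrac12-\iota)X\big]+hX\Xi\,(nh-D)+(1+nh^2-Dh)\Omega.
$$
The last term is non-negative, since $D\leq2$ and $n\geq1$. Put $t=nh$, so that $X=nDt/3$. The other two terms add up to $D/6$ times
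$$
\mathcal E_1+n(t^2-2\iota Dt)+\frac\iota3nDt^3(t-D),
$$
where $\mathcal E_1=6(3-D+t)+t^2[(t-2)^2-(2-D)^2]$. We have
$$
n(t^2-2\iota Dt)\geq-nD^2\geq-4,\qquad \frac\iota3nDt^3(t-D)\geq-\frac9{256}nD^5\geq-\frac98.
$$
The function $\mathcal E_1$ is concave in $D\in[0,2]$. It is at least $6$ at $D=2$, and at $D=0$ it equals
$$
6+\big(t^2-2t-\tfrac52\big)^2+(t-2)^2+\tfrac74.
$$
Hence $\mathcal E_1\geq6>4+9/8$, and $(D-\ell\chi)'>0$.

\step{Step 3. Contradiction at infinity.} We now know that $X,P,D>0$ on $(s_0,\infty)$. Thus case (V) holds: $\zeta\to\infty$, $\zeta X$ is bounded and $X$ is integrable. By \eqref{XP}, $(\ln(\zeta X))'\geq P-X/2$. It follows that $P$ is integrable and that $\zeta X\geq c_0>0$ for large $s$. But $\Xi\geq\zeta/4$ for large $s$, so $P'\geq c_0/4-P-P^2$. This gives $\liminf P>0$, a contradiction.
\end{proof}

The second estimate follows the solution from its first maximum towards the origin. Let
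$$
y_1=4\sqrt{n/(q-1)},\qquad\text{and note that}\quad y_1^2\geq4c>\mu^2.
$$

\begin{lemma}\label{lem.inner}
Suppose that $v$ has a first maximum $s_0$, and that
\begin{equation}\label{H}
k-\eps y\geq1-\frac y{4\sqrt n}\qquad\text{on }(s_-,s_0).
\end{equation}
Then there is $s_1\in(s_-,s_0)$ at which $y=y_1$ and $\zeta<n+2+y/4$.
\end{lemma}
\begin{proof}
Write $x=-X=qy>0$, $r=-h$, $g=1-\iota$, $j=\iota/4$ and $e=j/\sqrt n$. Then $jx=y/4$, and \eqref{H} reads $\Omega\geq-e\zeta x$. Let $\delta=\max\{D(s_0),0\}$. By Lemma \ref{lem.outer},
$$
\delta\leq2,\qquad \delta\leq\ell\chi(s_0),\qquad \delta=0\ \text{ if }n\geq4.
$$
Consider $\Psi=D-\delta-jx$. We have $\Psi(s_0)\leq0$, and in case of equality $\Psi'(s_0)=\delta+\Omega+j\chi>0$. So $\Psi<0$ just to the left of $s_0$. As long as $\Psi\leq0$,
\begin{equation}\label{zeta}
0<\zeta\leq n-nr+\delta+jx.
\end{equation}
In particular $r$ is locally bounded, and $\chi=x/r$ stays positive. Steps 1 and 2 show that $\Psi\leq0$ persists as $s$ decreases, as long as $y<y_1$.

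\step{Step 1. If $\delta>0$ and $\Psi\leq0$, then $\chi'\leq0$.} By \eqref{Dchi},
$$
-\frac{\chi'}\chi\geq(2-D+\iota x)+rx\Big[\frac{4+n-\zeta+\iota x}2-e\zeta\Big].
$$
The first term is non-negative. By \eqref{zeta}, the square bracket is at least $1-e(n+2)$, which is positive since $1\leq n<4$. Consequently $\delta\leq\ell\chi$ as long as $\Psi\leq0$, also when $\delta=0$.

\step{Step 2. If $\Psi=0$ and $y<y_1$, then $\Psi'>0$.} We have
$$
X'=x\Big(\frac1r+1-\big(\tfrac12-\iota\big)x\Big),\qquad -2\Xi=4-D+nr+\frac1r+\iota x.
$$
Insert these, $D=\delta+jx$ and $\Omega\geq-ex(n+\delta+jx)$ into $\Psi'=D'+jX'$. This gives $\Psi'/x\geq T_1+T_2+T_3$, where
\begin{align*}
T_1&=\frac jr-jnr+\frac{nr}2+\frac{n^2r^3}2-en(1+nr^2),\\
T_2&=x\Big[-j\big(\tfrac12-\iota+e\big)+nr^2\Big(\frac{\iota-j}2-ej\Big)\Big],\\
T_3&=2j-e\delta+nr^2\Big(2-\frac\delta2-e\delta\Big)+\frac\delta\chi\Big(\frac1r-n\Big).
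\end{align*}
With $w=\sqrt n\,r$ and $\frac12=2j+\frac g2$,
$$
\frac{T_1}{\sqrt n}=\frac jw(1-w+w^2-w^3+2w^4)+\frac g2(w+w^3).
$$
The quartic equals $\frac12+\frac12(1+w^2)(1-w)^2+\frac32w^4$. Hence
$$
T_1\geq\sqrt n\Big(\frac j{2w}+\frac{gw}2\Big)\geq\sqrt{njg}=\frac{gy_1}8.
$$
Since $e\leq j\leq1/4$, we have $T_2\geq-jgx/2=-gy/8$. So $T_1+T_2>0$.

Finally, $T_3\geq nr^2/2>0$ if $nr\leq1$. Otherwise $t=1/(nr)\in(0,1)$, and Step 1 gives
$$
T_3\geq\frac1{2nt^2}-\frac3n(1-t)>0,
$$
because $t^2(1-t)\leq4/27<1/6$.

\step{Step 3. $y$ reaches $y_1$.} We claim that $y'/y\leq-\eta$ wherever $\Psi\leq0$, with $\eta=\min\{1/2,y/4\}$. If not, \eqref{XP} gives
$$
0<\frac1r=\Big(\frac q2-1\Big)y-1-\frac{y'}y<\frac{(q-1)y}2-1+\eta.
$$
Thus $(q-1)y>2(1-\eta)$ and $nr>2n/((q-1)y)$. By \eqref{y} and \eqref{zeta},
$$
\frac{y'}y<-1-nr-\frac{3y}4+\frac{2(n+1)}{(q-1)y}<-1-\frac{3y}4+\frac1{1-\eta}\leq-\eta,
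$$
a contradiction. If $s_-=-\infty$, the claim forces $y$ to reach $y_1$ as $s$ decreases. If $s_-$ is finite, the same holds because $\ln v\to-\infty$. At the first such point, \eqref{zeta} gives the bound on $\zeta$.
\end{proof}

\section{Proof of Theorems \ref{th.non}, \ref{th.ex} and Corollary \ref{cor}}\label{sec.proofs}

\begin{proof}[Proof of Theorem \ref{th.non}]
By Lemmas \ref{lem.basic}(i) and \ref{lem.cont}, it suffices to show that $v$ has no maximum. Suppose that it has one, and keep the notation of Section \ref{sec.main}.

\step{Case (b).} Here $0<y\leq\mu$ on $(s_-,s_0)$. Inequality \eqref{H} is affine in $y$ and holds at $y=0$, so it is enough to check it at $y=\mu$. Since $\sigma\leq0$,
$$
k-\eps\mu=\frac2\lambda\geq\frac{\sigma+2}\lambda=(q-1)\mu=\frac b{\mu+a}=1-\frac{\mu+1-n}{\mu+n+3}.
$$
Moreover,
\begin{align*}
\mu(\mu+n+3)-4\sqrt n(\mu+1-n)&=\mu^2+(\sqrt n-1)(\sqrt n-3)\mu+4\sqrt n(n-1)\\
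&\geq(\mu-\sqrt n+1)^2\geq0.
\end{align*}
So \eqref{H} holds. Lemma \ref{lem.inner} then gives a point with $y=y_1>\mu$, a contradiction.

\step{Case (a).} Now \eqref{H} is immediate. Let $s_1$ be given by Lemma \ref{lem.inner}, and consider the region $\{y\geq y_1,\ \zeta\leq n+2+y/4\}$. In it, \eqref{y} and $c\leq y^2/4$ give $y'<-y-y^2/2$. On the side $\zeta=n+2+y/4$,
$$
\Big(\zeta-\frac y4\Big)'\geq\zeta(1-\eps y)+\frac y4+\frac{y^2}8\geq n-\frac{\sqrt n\,y}4+\frac{y^2}{16}>0.
$$
Hence the solution stays in this region for all $s\in(s_-,s_1]$, and $y$ is unbounded there, as in Step 3 of Lemma \ref{lem.inner}. But $m\leq4/3$, so \eqref{flux} gives $y<\mu+\frac43(n+2)+y/3$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.ex}]
We use the regular family $f_\tau$ and take $\lambda=1/\beta$, so that $k=1$.

\step{Step 1. The linearized equation.} Consider the quadratic form
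$$
\int(\varphi'^2-b\varphi^2)e^{as-z}\,ds
$$
of the equation $\varphi''+(a-z)\varphi'+b\varphi=0$. We claim that it is negative definite on a three-dimensional space of compactly supported functions. If $p<p_{JL}(\sigma)$, this holds because the equation is oscillatory at $-\infty$. Otherwise $\varphi=z^{-\beta\gamma_-}\psi(z)$ transforms the form into
$$
\int_0^\infty(z\psi_z^2-\beta\gamma_-\psi^2)z^\nu e^{-z}\,dz,\qquad \nu=\beta(\gamma_+-\gamma_-)\geq0.
$$
The Laguerre polynomials of degrees $0,1,2$ have eigenvalues $0,1,2<\beta\gamma_-$. They can be approximated in the form norm by compactly supported functions, using a logarithmic cut-off at $z=0$. This proves the claim. By Sturm's theory, on a suitable compact interval every solution of an equation with nearby coefficients has at least three zeros.

\step{Step 2. Large $\tau$ belong to $\mathcal W$.} As $\tau\to\infty$, $\tau^{-1}f_\tau(\tau^{-1/\theta}\xi)$ converges to the decreasing solution of $\Delta\bar f^m+\xi^\sigma\bar f^p=0$ with $\bar f(0)=1$. The corresponding $\bar v$ solves \eqref{v} with $\zeta=0$. Its energy decreases from $\Phi(0)$, so $\bar v$ stays positive and $(\bar v,\bar v')\to(1,0)$.

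Therefore $E$ is arbitrarily small at a point $s_\tau\to-\infty$. Since $E'\leq4zE$ while $v\geq1/2$, it remains small up to any fixed $s$. The function $v-1$ solves a linear equation with coefficients $a-\zeta$ and $F(v)/(v-1)$, so it has three zeros by Step 1. Thus $\tau\in\mathcal W$.

If $\sigma\leq0$, we also have $f_\tau'<0$ up to the first maximum of $v$. Indeed, $y<\mu$ where $E$ is small. Before $s_\tau$ we use that $f_\tau'<0$ near $\xi=0$, and that
\begin{equation}\label{fz}
\xi^\sigma f^{p-1}\leq\alpha\qquad\text{at a first zero of }f'.
\end{equation}

\step{Step 3. The case $m=1$, $\sigma>0$.} For small $\tau$ we have $v<1$ on $\{z\leq z^*\}$, so $\tau\notin\mathcal W$. Lemma \ref{lem.shoot} applies to $\inf\mathcal W$.

\step{Step 4. The case $\sigma\leq0$.} Let $\tau_0=\alpha^{1/(p-1)}$ if $\sigma=0$, and $\tau_0=0$ if $\sigma<0$. For $\tau>\tau_0$, $f_\tau'<0$ near $\xi=0$, locally uniformly in $\tau$ by \eqref{fz}. Hence the set $\mathcal W_0$ of those $\tau\in\mathcal W\cap(\tau_0,\infty)$ for which $f_\tau'<0$ up to the first maximum of $v$ is open. Let $(\tau_*,\infty)$ be its unbounded component.

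We have $\tau_*>\tau_0$. For $\sigma=0$, this is because $f_{\tau_0}$ is constant, so that nearby $v$ have no critical point in $\{z\leq z^*\}$. For $\sigma<0$, each $\tau\in\mathcal W_0$ exceeds the value of $U_s$ at $z=z^*$.

At $\tau=\tau_*$, $v$ has a first maximum, as in Lemma \ref{lem.shoot}, and $f'\leq0$ up to it. At a zero of $f'$ we would have $f''=0$ and $\xi^\sigma f^{p-1}=\alpha$. For $\sigma=0$ this forces $f\equiv\tau_0$. For $\sigma<0$ it gives $(f^m)'''=-\sigma\xi^{\sigma-1}f^p>0$, so $f'>0$ nearby. Both are impossible, so $f'<0$ up to the maximum. As $\tau_*\notin\mathcal W_0$, we conclude that $\tau_*\in\partial\mathcal W$. Lemma \ref{lem.shoot} gives a peaking profile. It is decreasing, since $y<0$ after the maximum.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Parts (i) and (ii) follow from Theorems \ref{th.non} and \ref{th.ex}. For (iii) we use a stability argument; compare \cite{BE,WWW} for $\sigma=0$. As $m=1$, uniqueness gives $\xi_0=0$ and $f(0)>0$. By Theorem \ref{th.non}, $H=\alpha f+\xi f'/2$ is positive. It is the profile of $u_t$, so it solves
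$$
\Delta H-\tfrac12\xi H'-(\alpha+1)H+p\xi^\sigma f^{p-1}H=0.
$$
Consequently, with $\rho=e^{-\xi^2/4}$ and for all compactly supported $\varphi\in H^1(\mathbb R^N)$,
$$
p\int\rho\,\xi^\sigma f^{p-1}\varphi^2\leq\int\rho\big(|\nabla\varphi|^2+(\alpha+1)\varphi^2\big).
$$
Taking for $\varphi$ a bump on $[R,R+1]$ multiplied by $\rho^{-1/2}$ shows that $\min_{[R,R+1]}\xi^\sigma f^{p-1}=O(R^2)$. Since $\xi^\theta f$ increases, $f$ grows at most polynomially. Now take $\varphi=f\eta$, with $\eta$ a cut-off. Using \eqref{ODE} and $(p-1)\alpha=1+\sigma/2$, we find
$$
(p-1)\int\rho|\nabla(f\eta)|^2+\frac\sigma2\int\rho f^2\eta^2\leq p\int\rho f^2|\nabla\eta|^2.
$$
The right-hand side tends to zero as $\eta\uparrow1$. Hence $\sigma=0$ and $f$ is constant.
\end{proof}

\section{Proof of Theorem \ref{th.counter}}\label{sec.counter}

For the dead-core family, Lemma \ref{lem.basic} gives $\mathcal W\subset(0,z^*)$. By Lemma \ref{lem.shoot} applied to $\sup\mathcal W$, it suffices to show that $\mathcal W\neq\emptyset$.

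\begin{proof}[Proof of (i)]
Take $\lambda=1$. Then $a,b,c,\mu$ do not depend on $m$, and $k\leq2+\mu$.

\step{Step 1. The limit equation.} Solve $\bar v''+a\bar v'+F(\bar v)=0$ backwards from a minimum $\bar v=\eta_0$, $\bar v'=0$, with $\eta_0>0$ small. In backward time the energy increases. The solution rises past $1$, and then turns, because $F$ is superlinear. Between $\bar v=1/2$ and $\bar v=1$ it gains an amount of energy bounded below independently of $\eta_0$. Its energy then exceeds $\Phi(0)$, so after turning it reaches $0$ with non-zero speed. After a translation, we have a solution with $\bar v(0)=0$ and $\bar v'(0)=\kappa>0$, which has a maximum followed by a positive minimum.

\step{Step 2. Passing to the limit.} Take $m\geq2$ and $\tau=\kappa/m$, and translate $s$ so that $s_-=0$. Let $\eta>0$ be small. By \eqref{int}, $v'\geq\frac\kappa2v^{1/m}$ while $v\leq\eta$. So $v$ reaches $\eta$ at some $s\leq4\sqrt\eta/\kappa$. At that point \eqref{int} gives $v'=\kappa\eta^{1/m}+O(\sqrt\eta)$, uniformly in $m$.

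Afterwards $\zeta=O(1/m)$ on bounded intervals, as long as $v\geq\eta/2$. Choose first $\eta$ small and then $m$ large. By continuous dependence, $v$ follows $\bar v$ in $C^1$ beyond its minimum. Hence $\tau\in\mathcal W$.
\end{proof}

\begin{proof}[Proof of (ii)]
Take $\lambda=1/\beta$, so that $k=1$. The constants $C_i$ depend only on $\sigma$. If $L$ is large, then $N$ and $q$ are large, $\beta\in[1/3,1/2]$, and $a,b$ are comparable to $N$. Also $\gamma_-=B/\gamma_+$ is close to $\sigma+2$, which proves the last assertion of the theorem. Set
$$
\Gamma=\eps a,\qquad M=\eps^2a,\qquad \eta=\Gamma/32.
$$
Then $M$ is comparable to $\eps^2N$, $\Gamma\geq M$, and $c\leq C_1\Gamma^2/M$.

\step{Step 1. Choice of $\tau$.} Let $s_1$ be the first point where $v=1$, and let $\mathcal I$ be the open set of those $\tau$ for which $y>\eta$ on $(s_-,s_1]$. By \eqref{int}, $y\geq m\tau-a$ there, so $\mathcal I\neq\emptyset$.

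Suppose that $y\geq\eta$ on $(s_-,s_1]$. The function $Q=v(m\zeta-y-a)$ vanishes at $s_-$ and satisfies $Q'=mzv^{1/m}+F(v)$. Thus
$$
-\frac c\eta v'\leq Q'\leq Q+\Big(1+\frac a\eta\Big)v'.
$$
Since $v'\geq2v$, comparison gives $-cv/\eta\leq Q\leq2(1+a/\eta)v$. For $M$ large this yields
\begin{equation}\label{shock}
|m\zeta-y-a|\leq C_2\Gamma/M\leq\eta.
\end{equation}
By \eqref{y}, $y'\leq-\eps y^2-(\Gamma-\eta)y+c\leq-\eps y^2$. So $y$ decreases, and $s_1-s_-\leq1/(\eps\eta)$. As $mz(s_1)\geq a$ by \eqref{shock}, $\tau$ is bounded away from zero.

We fix $\tau=\inf\mathcal I>0$. For this value $y\geq\eta$ on $(s_-,s_1]$, with equality necessarily at $s_1$. Therefore
$$
v(s_1)=1,\qquad v'(s_1)=\eta,\qquad a\leq mz(s_1)\leq a(1+\eps/16).
$$
Recall that $1/m=1-\eps$. As long as $0\leq s-s_1\leq\eps/8$ and $7/8\leq v\leq2$, we obtain $a(1-2\eps)\leq\zeta\leq ae^{-\eps/2}$, whence
\begin{equation}\label{damp}
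\Gamma/4\leq a-\zeta\leq2\Gamma.
\end{equation}
We work under \eqref{damp}, and check along the way that these two restrictions hold.

\step{Step 2. The maximum.} The energy decreases from $\eta^2/2$. For $L$ large, the lower bound on $q$ gives
$$
\Phi(1+1/256)\geq C_3^{-1}b\,e^{q/C_3}>Ma>\eta^2.
$$
So $v<1+1/256$. Until it returns to $1$, $v$ has at most one critical point, and thus total variation at most $1/128$. Since $|(\sqrt{2E})'|\leq2\Gamma|v'|$, we have $\sqrt{2E}\geq\eta/2$ during this excursion.

The part of the excursion where $|v'|\geq\eta/4$ lasts at most $1/(32\eta)$. Where $|v'|<\eta/4$, we have $\Phi(v)\geq3\eta^2/32$. There $F(v)\geq\Phi(v)/(v-1)\geq24\eta^2$, and so $v''\leq-8\eta^2$. This part is therefore an interval of length at most $1/(16\eta)$. Hence $v$ returns to $1$ at some $s_2\leq s_1+3/\Gamma$, with $-\eta\leq v'(s_2)<0$.

\step{Step 3. The minimum.} After $s_2$, and while $v'<0$, the function $v'+\Gamma v/4$ increases. So $v>1-4\eta/\Gamma=7/8$. As $q\geq2$, we have $F(v)/(1-v)\leq-c/2$, and \eqref{R} gives $R'\leq-R^2-\Gamma R/4-c/2$. Thus $v'$ vanishes at some $s_3$ with
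$$
s_3-s_1\leq\frac4\Gamma+\frac4\Gamma\ln\Big(1+\frac{\Gamma^2}{2c}\Big)\leq\frac{4\eps}M\big(1+\ln(1+C_4Mq)\big).
$$
By the upper bound on $q$, this is less than $\eps/8$ when $L$ is large. So \eqref{damp} is valid up to $s_3$, where $v$ has a positive minimum. Hence $\tau\in\mathcal W$.
\end{proof}

\end{document}
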